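\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathbf C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sff}{\mathsf f}
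\newcommand{\sF}{\mathsf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}

\begin{center}
{\Large Optimal Far-Field Expansions for Point Defects\\[1mm] and Dislocations in Multilattices}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We expand the elastic far field of a point defect or a straight dislocation in a nonlinear multilattice model to arbitrary order. The only assumption on the equilibrium is that its elastic strain tends to zero. The terms of the expansion are polynomials in $\log|x|$ with homogeneous coefficients, and each is determined by its predecessors up to a multipole. We bound the degrees of these polynomials and show by examples that the bounds are attained. For a point defect in three dimensions, the remainder after order $p$ carries the factor $\log^{\lfloor p/6\rfloor}|x|$ in place of the previously known $\log^{p+1}|x|$. For dislocations the power $p+1$ is optimal.
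\end{abstract}

\section{Introduction}

A defect strains the surrounding crystal over long distances, and an atomistic computation has to replace this strain by a boundary condition. The attainable accuracy depends on how well the far field can be described by continuum fields with finitely many parameters.

Ehrlacher, Ortner and Shapeev \cite{EOS} proved leading-order decay estimates for point defects and straight dislocations in Bravais lattices. After a first improvement for symmetric screw dislocations \cite{BBO}, Braun, Hudson and Ortner \cite[Theorems 3.1 and 3.5]{BHO} obtained expansions of any order $p$ for point defects and screw dislocations. In dimension $d$ their remainder satisfies
\begin{equation}\label{eq:old}
|D^jr_{p+1}(x)|\lesssim |x|^{1-d-j-p}\log^{p+1}|x|,\qquad 1\le j\le J.
\end{equation}
Their Remarks 3.3 and 3.6 remove the logarithm for point defects when $p<d$, and suggest that its power is too large for point defects but correct for dislocations. The expansion is the basis of the numerical schemes in \cite{BOWZ,WBWZ}. Wei, Braun, Wang and Zhang \cite[\S2.2]{WBWZ} also give \eqref{eq:old} for edge dislocations, and Braun and Hudson \cite{BH} clarify the force balance needed in that case. All these works concern Bravais lattices with a point-symmetric site energy. For multilattices, such as diamond or rock salt, we know only of the leading-order estimates in \cite{OO,OOWZ}.

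This paper goes beyond these results in three respects.
\begin{enumerate}
\item \emph{Multilattices.} We obtain expansions of every order for point defects and for screw, edge and mixed dislocations in stable multilattices. No symmetry is assumed.
\item \emph{Optimal logarithms.} For point defects we lower the power $p+1$ in \eqref{eq:old} to $\lfloor p/d\rfloor$ if $d$ is even and to $\lfloor p/(2d)\rfloor$ if $d$ is odd. We prove that these powers are optimal for $d=2,3$, and that $p+1$ is optimal for dislocations.
\item \emph{Weaker hypotheses.} We assume only that the strain tends to zero, with no rate and no finite-energy condition. The site energy also needs fewer derivatives. For dislocations, class $C^{\max\{p+4,J\}}$ replaces the class $C^{p+J+2}$, $J\ge2$, of \cite{BHO,WBWZ}.
\end{enumerate}

\subsection{Methodology}

The order-by-order correction of the residual follows \cite{BHO}. The linear theory behind it is different, because we do not expand a global lattice Green's function. Far from the core a dislocated lattice is locally perfect, and its local descriptions differ by lattice translations. An interpolation operator that commutes with translations therefore carries the lattice equations to an exterior domain, where the multipoles come from continuum elasticity. The perfect lattice is used only for regularity and for an initial decay estimate. To count logarithms, we extend each continuum term across the origin as a distribution. Only the nonlinear and geometric terms can then create a logarithm, and in odd dimensions parity rules out half of these.

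Several tools are borrowed. The coordinate $\zeta$ below is from \cite{EOS}, and dislocated bodies are viewed as locally flat manifolds in, for example, \cite{KM}. The kernel bounds in \S\ref{sec:local} are of the kind proved in \cite{EOS,OO}. Smooth lattice interpolants are standard \cite{OS}, as are Campanato's oscillation method \cite{Gia}, expansions in powers and logarithms \cite{Kon}, and the role of parity in extending homogeneous distributions \cite[\S3.2]{Hor}.

\subsection{Outline}

In \S\ref{sec:general} we set up the model and state the general theorem. In \S\ref{sec:defects} we specialise it to point defects and dislocations and state its optimality, and \S\ref{sec:concl} draws conclusions. The decay estimates are proved in \S\ref{sec:decay}, the continuum correctors are constructed in \S\ref{sec:corr}, and \S\ref{sec:proofs} completes the proofs.

\section{General Results}\label{sec:general}

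\subsection{Models and Notation}

\paragraph{The Dislocated Lattice.}
Let $\La=A\Z^d$ with $d\ge2$, and choose the unit of length so that $|\det A|=1$. Let $\cR=-\cR\subset\La\setminus\{0\}$ be a finite set generating $\La$. Fix $\hat x\in\R^d$, $\beta\in\La$ and $b\in\R^N$. For a dislocation, $d=2$, $b$ is the Burgers vector and $\beta$ is its edge component; we need no relation between the two. If $d\ge3$ we require $\beta=0$ and $b=0$, and all terms containing the multivalued polar angle $\theta$ are absent. For a large $R_0$ put
\[
\zeta(x)=\hat x+x-\beta\,\frac{\theta(x)}{2\pi},\qquad
\cL=\{x\in\R^d:|x|>R_0,\ \zeta(x)\in\La\}.
\]
The set $\cL$ does not depend on the branch of $\theta$. On the ball of radius $|x|/2$ about a distant point $x$, each continuous branch of $\zeta$ is a diffeomorphism with gradient $\mathrm{Id}+O(|x|^{-1})$ that identifies $\cL$ with $\La$. We call it a \emph{chart}. Two charts differ by a lattice translation, so
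\[
\tau_\rho x=\zeta^{-1}(\zeta(x)+\rho),\qquad D_\rho w=w\circ\tau_\rho-w
\]
are well defined for large $x$. We write $Dw=(D_\rho w)_{\rho\in\cR}$, and $D^j$ for the $j$-fold iterate. Statements on $\cL$ always refer to large $|x|$, and the constants in $\lesssim$ may depend on the solution.

\paragraph{The Atomistic Energy.}
A \emph{displacement} is a pair $v=(u,q)$ with values in $\R^N\times\R^M$ such that $q$ and $u-b\theta/2\pi$ are single-valued. We call $b$ its period. Differences of $u$ are taken along a continuous branch. The \emph{strain} is the single-valued field
\[
Bv=(Du,q,Dq),
\]
and the formal adjoint of $B$ is
\[
B^*(g_1,g_2,g_3)=\Big(\sum_\rho D_{-\rho}g_{1,\rho},\ g_2+\sum_\rho D_{-\rho}g_{3,\rho}\Big).
\]
In a multilattice, $u$ is the displacement of one species and $q$ lists the shifts of the others relative to it. All relative displacements of interacting atoms are then linear functions of $Bv(x)$. Bravais lattices correspond to $M=0$.

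The site energy $V$ is a function of the strain, of class $C^K$ near $0$, with $K\ge3$. Put
\[
\CC=\nabla^2V(0),\qquad H=B^*\CC B,\qquad \cN(e)=\nabla V(e)-\nabla V(0)-\CC e .
\]
We assume throughout that the perfect crystal is a stable equilibrium. That is, $\partial_qV(0)=0$, and for some $c_0>0$
\begin{equation}\label{eq:stab}
\sum_{\La}\CC B\varphi\cdot B\varphi\ge c_0\sum_\La|B\varphi|^2
\end{equation}
for all finitely supported $\varphi$ on the perfect lattice $\La$. In particular $B^*\nabla V(0)=0$.

\begin{definition}
A displacement $v$ on $\cL$ is a \emph{far-field equilibrium} if $Bv(x)\to0$ as $|x|\to\infty$ and $B^*\nabla V(Bv)=0$ for large $|x|$. Its \emph{net force} $\sff\in\R^N$ is defined by
\begin{equation}\label{eq:force}
\sff\cdot a=\sum_{x\in\cL}\big(\nabla V(Bv)-\nabla V(0)\big)\cdot B(\eta_Ra,0),\qquad a\in\R^N .
\end{equation}
Here $\eta_R=\eta(\cdot/R)$, where $\eta\in C_c^\infty(\R^d)$ equals $1$ near $0$, and $R$ is large.
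\end{definition}

The sum in \eqref{eq:force} runs over an annulus. By the equilibrium equation it is independent of $\eta$ and $R$.

\paragraph{The Cauchy--Born Model.}
Let $W(\sF,q)=V((\sF\rho)_{\rho\in\cR},q,0)$, and let subscripts denote second derivatives at $0$. Letting the frequency tend to zero in the Fourier form of \eqref{eq:stab} gives
\[
\nabla^2W(0)[(a\otimes\xi,q)]^2\gtrsim|a|^2|\xi|^2+|q|^2 .
\]
Hence $W_{qq}$ is positive definite. With $\Xi=-W_{qq}^{-1}W_{q\sF}$ and $\mathbb C=W_{\sF\sF}+W_{\sF q}\Xi$, the operator $L=-\divo\mathbb C\nabla$ is strongly elliptic. The linearised continuum operator is
\[
H^{\rm C}v=\big(-\divo(W_{\sF\sF}\nabla u+W_{\sF q}q),\ W_{q\sF}\nabla u+W_{qq}q\big),
\]
and $H^{\rm C}v=(f_u,f_q)$ is equivalent to
\begin{equation}\label{eq:elim}
Lu=f_u+\divo(W_{\sF q}W_{qq}^{-1}f_q),\qquad q=\Xi\nabla u+W_{qq}^{-1}f_q .
\end{equation}

Let $G$ be the usual fundamental solution of $L$. It is even and smooth away from $0$, and $\nabla G$ is homogeneous of degree $1-d$. A \emph{multipole of weight $d-1+i$} is a pair $(u,\Xi\nabla u)$ in which $u$ is a linear combination of $i$-th derivatives of the columns of $G$. The only multipole of weight less than $d-1$ is $0$.

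For $d=2$, let $u_{\rm CLE}$ be the classical dislocation solution \cite{HL}. It has period $b$, its gradient is smooth away from $0$ and homogeneous of degree $-1$, and the stress $\mathbb C\nabla u_{\rm CLE}$ is divergence free in all of $\R^2$. Explicitly, $\nabla u_{\rm CLE}=(\mathrm{Id}+\nabla L^{-1}\divo\mathbb C)(b\otimes\omega)$, where $\omega=\nabla\theta/2\pi$. For $d\ge3$ put $u_{\rm CLE}=0$.

\paragraph{Decay Classes.}
For a function on $\cL$ we write $w\in\cO^k_s$ if
\[
|D^jw(x)|\le C_\eps|x|^{-s-j+\eps}\qquad\text{for all }0\le j\le k\text{ and all }\eps>0 .
\]
Forces $(f_u,f_q)$ are measured in $\cY^k_s=\cO^{k-1}_{s+1}\times\cO^k_s$. Since $D$ is bounded on each $\cO^0_s$, we have $B^*\cO^k_s\subset\cY^k_s$. We omit the superscript when $k=K-1$.

\subsection{General Results for the Linearised Equation}

The first result describes how a solution of the linearised equation gains one order of decay.

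\begin{theorem}\label{thm:linear}
Let $0<s<t\le s+1$, and let $r$ be single-valued on $\cL$ with $Br\in\cO_s$ and $Hr\in\cY_t$. Then $B(r-h)\in\cO_t$, where $h$ is a multipole whose weight is the integer in $[s,t)$. If there is no such integer, then $h=0$.
\end{theorem}

To start an iteration of Theorem~\ref{thm:linear} we need some rate of decay, and the nonlinear equation supplies one.

\begin{theorem}\label{thm:initial}
Every far-field equilibrium satisfies $Bv\in\cO_{1/2}$.
\end{theorem}

\subsection{The Full Far-Field Expansion}

For $k\in\Z$ let $\cP^m_k$ consist of the functions
\[
\sum_{l=0}^m\varphi_l(x)\log^l|x|,\qquad \varphi_l\in C^\infty(\R^d\setminus\{0\})\text{ positively homogeneous of degree }k .
\]
We say that they have \emph{logarithmic order} at most $m$. We put $\cP^m_k=\{0\}$ for $m<0$, and $\cP_k=\bigcup_m\cP_k^m$. A strain or stress has \emph{weight} $s$ if it lies in $\cP_{-s}$, and a force has weight $s$ if it lies in $\cP_{-1-s}\times\cP_{-s}$. A displacement has weight $s\ge2$ if it lies in $\cP_{1-s}\times\cP_{-s}$, and weight $1$ if $\nabla u$ and $q$ lie in $\cP_{-1}$.

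Differentiation in the direction $\rho$ in a chart is the vector field
\begin{equation}\label{eq:X}
X_\rho=\rho\cdot\nabla+\frac{\omega\cdot\rho}{1-\omega\cdot\beta}\,\beta\cdot\nabla .
\end{equation}
Taylor's formula and the geometric series give the asymptotic expansion
\[
D_\rho\sim\exp(X_\rho)-1=\sum_{k\ge1}D_{\rho,k},\qquad D_{\rho,1}=\rho\cdot\nabla .
\]
Here $D_{\rho,k}$ is a differential operator with homogeneous coefficients and no zeroth-order term, which lowers degrees by $k$. Its coefficients are constant if $\beta=0$. Substituting into $B$ and $B^*$ gives formal series $\mathbf B=\sum_{k\ge0}B_k$ and $\mathbf B^*=\sum_{k\ge0}B_k^*$, whose $k$-th terms raise weights by $k$. One has $B_0v=((\nabla u\,\rho)_\rho,q,0)$ and $B_0^*\CC B_0=H^{\rm C}$.

Let $\cN_K$ be the Taylor polynomial of $\cN$ of degree $K-2$. Insert a formal sum $v=\sum_{i\ge0}v_i$, with $v_i$ of weight $d-1+i$, into
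\[
\mathbf B^*\big(\CC\,\mathbf Bv+\cN_K(\mathbf Bv)\big)=0 .
\]
The terms of weight $d-1+i$ form the \emph{corrector equation}
\begin{equation}\label{eq:hier}
H^{\rm C}v_i=\cS_i(v_0,\dots,v_{i-1})\quad\text{in }\R^d\setminus\{0\},\qquad \cS_0=0,
\end{equation}
and this defines $\cS_i$. Finally, put
\[
\kappa=\begin{cases}d&\text{if }\beta=0,\ b=0,\ \sff=0,\\ d-1&\text{otherwise,}\end{cases}
\qquad
\nu=\begin{cases}1&d\text{ even},\\ 2&d\text{ odd},\end{cases}
\qquad
m_i=\Big\lfloor\frac{i+d-1-\kappa}{\nu\kappa}\Big\rfloor .
\]

\begin{theorem}\label{thm:main}
Let $v$ be a far-field equilibrium with net force $\sff$. Put $u_0=u_{\rm CLE}+G\sff$ and $v_0=(u_0,\Xi\nabla u_0)$. For all $i\ge1$ with $d-1+i<(K-1)\kappa$ there are solutions
\[
v_i=(u_i,q_i)\in\cP^{m_i}_{2-d-i}\times\cP^{m_i}_{1-d-i}
\]
of \eqref{eq:hier} with the following property. If $p\ge0$ and $d+p<(K-1)\kappa$, then $r_{p+1}=v-\sum_{i=0}^pv_i$ satisfies
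\begin{equation}\label{eq:main}
|D^jBr_{p+1}(x)|\lesssim|x|^{-d-p-j}\log^{m_{p+1}}|x|,\qquad 0\le j\le K-1 .
\end{equation}
If $d+p=(K-1)\kappa$, then $Br_{p+1}\in\cO_{d+p}$. Equation \eqref{eq:hier} determines each $v_i$ from its predecessors up to a multipole of weight $d-1+i$.
\end{theorem}

Since $Du$ is part of $Bv$, \eqref{eq:main} controls the differences of the displacement remainder of orders $1$ to $K$.

\section{Far Field Expansion for Crystalline Defects}\label{sec:defects}

\subsection{Point defects}

Here $\beta=0$, $b=0$ and $\hat x=0$. As in \cite[\S3.1]{BHO}, the core is represented by a finitely supported stress $g$, and $V$ is defined for all strains.

\begin{theorem}\label{thm:point}
Let $p\ge0$ and $K\ge3+\lfloor p/d\rfloor$. Suppose that $v\colon\La\to\R^{N+M}$ satisfies $Bv\to0$ and
\begin{equation}\label{eq:point}
\sum_\La\nabla V(Bv)\cdot B\varphi=\sum_\La g\cdot B\varphi\qquad\text{for all finitely supported }\varphi .
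\end{equation}
Then $v=\sum_{i=1}^pv_i+r_{p+1}$, where $v_i$ solves \eqref{eq:hier} and has logarithmic order at most $\lfloor(i-1)/(\nu d)\rfloor$, and
\[
|D^jBr_{p+1}(x)|\lesssim|x|^{-d-p-j}\log^{\lfloor p/(\nu d)\rfloor}|x|,\qquad0\le j\le K-1 .
\]
\end{theorem}

In three dimensions the first six terms are thus homogeneous, although the nonlinearity enters with the fourth. The first possible logarithm is the term $|x|^{-8}\log|x|$ in $u_7$.

\begin{remark}
In the setting of \cite[Theorem 3.1]{BHO}, the expansion can be rewritten with discrete multipoles. By \cite[Lemma 6.4]{BHO}, a combination of differences of the lattice Green's function has an expansion $\sum_iu_i^{\rm CMP}$ in homogeneous functions, with remainders free of logarithms. This series solves the linear part of \eqref{eq:hier}, so $u_i^{\rm C}=u_i-u_i^{\rm CMP}$ solves the corrector equations of \cite{BHO}. Choosing the multipole coefficients successively makes $u_i^{\rm C}=0$ for $i\le d$. The improved remainder estimate therefore holds in that form too. For $J\ge2$, our condition on $K$ is implied by the condition $K\ge J+2+\max\{0,\lfloor(p-1)/d\rfloor\}$ used there.
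\end{remark}

\subsection{Screw, edge and mixed dislocations}

Let $d=2$ and $b\ne0$. In the models of \cite{EOS,OOWZ}, invariance under slip is used to write the energy in terms of slip-corrected differences $\tilde D$. Under the identification $\ell=\zeta(x)$, these are our differences $D$ outside the core. The equilibria considered there are therefore far-field equilibria.

\begin{theorem}\label{thm:disl}
Let $p\ge0$ and $K\ge p+4$. Every far-field equilibrium has an expansion $v=\sum_{i=0}^pv_i+r_{p+1}$, where $u_0=u_{\rm CLE}+G\sff$, each $v_i$ with $i\ge1$ solves \eqref{eq:hier} and has logarithmic order at most $i$, and
\[
|D^jBr_{p+1}(x)|\lesssim|x|^{-2-p-j}\log^{p+1}|x|,\qquad0\le j\le K-1 .
\]
If $D(u-u_{\rm CLE})\in\ell^2$, then $\sff=0$.
\end{theorem}

Since $\sff$ is arbitrary, the theorem also covers the predictors with a force line that are needed under residual stress \cite{BH}.

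\begin{remark}
For a Bravais lattice with a point-symmetric site energy, \eqref{eq:X} gives
\[
\cS_1=\tfrac12\divo\big(\nabla^3W(0)[\nabla u_0]^2\big)
+\divo\big(\mathbb C[(\nabla u_0\,\beta)\otimes\omega]\big)
+\big((\beta\cdot\nabla)\mathbb C[\nabla u_0]\big)\,\omega .
\]
The first term is the source for screw dislocations in \cite{BHO}, and is also the source displayed in \cite{WBWZ}. The other two are caused by the geometry of $\cL$. They cannot be dropped from \eqref{eq:hier}: in \S\ref{sec:optproof} they generate logarithms of every order even for a quadratic $V$.
\end{remark}

\subsection{Optimality of the logarithmic powers}

\begin{theorem}\label{thm:sharp}
Fix $i\ge1$ and one of the following cases:
\begin{enumerate}
\item[(a)] a dislocation, with any prescribed $\beta\in\Z^2$;
\item[(b)] a point defect with $d=N=2$;
\item[(c)] a point defect with $d=N=3$.
\end{enumerate}
There is a stable, point-symmetric, polynomial site energy on $\La=\Z^d$ and a far-field equilibrium for which the coefficient of $\log^{m_i}|x|$ in $u_i$ is not zero. In cases (b) and (c) the equilibrium solves \eqref{eq:point} and $Du\in\ell^2$. In each case \eqref{eq:main} is attained for $p=i-1$ and $j=0$:
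\[
\limsup_{|x|\to\infty}\frac{|x|^{d+p}\,|Br_{p+1}(x)|}{\log^{m_{p+1}}|x|}>0 .
\]
\end{theorem}

\section{Conclusions and Outlook}\label{sec:concl}

To any order allowed by the smoothness of $V$, the far field of an equilibrium with vanishing strain is determined by its Burgers vector, its net force and finitely many multipole coefficients. The core enters only through these quantities, and the shifts of a multilattice contribute no further parameters. Summing \eqref{eq:main} gives
\[
\|Br_{p+1}\|_{\ell^2(|x|>R)}\lesssim R^{-d/2-p}\log^{m_{p+1}}R,
\]
which is the approximation estimate needed for higher-order boundary conditions as in \cite[\S3.3]{BHO}. We have not treated the computation of the coefficients, interactions of infinite range, or cracks. Theorem~\ref{thm:sharp} concerns the class of all stable models; the symmetries of a particular crystal may remove further logarithms.

\section{Proofs -- Decay Estimates}\label{sec:decay}

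\subsection{Interpolation}

For smooth functions on an exterior domain, define $\cC^k_s$ like $\cO^k_s$ with $\nabla$ in place of $D$. The $j$-th derivatives of $\nabla\zeta$ and of its inverse matrix are $O(|x|^{-j})$. Hence it does not matter whether derivatives are taken in $x$ or in a chart. Restriction to $\cL$ maps $\cC^k_s$ into $\cO^k_s$.

\begin{lemma}\label{lem:interp}
There is a local linear map $I$ from functions on $\cL$ to smooth functions that commutes with every $\tau_\rho$ and satisfies $Iw=w$ on $\cL$. In each chart,
\begin{equation}\label{eq:interp}
|\nabla^jIw(y)|\lesssim\max_{|\ell-y|\le C}|D^jw(\ell)|,\qquad0\le j\le K .
\end{equation}
\end{lemma}

\begin{proof}
First work on $\La$. Choose $\chi\in C_c^\infty(\R^d)$ with $\sum_\ell\chi(\cdot-\ell)=1$ and $\chi(\ell)=\delta_{\ell0}$ on $\La$. Let $P_\ell w$ be the polynomial of degree at most $K$ that agrees with $w$ at the points $\ell+A\alpha$, $\alpha\in\mathbb N_0^d$, $|\alpha|\le K$. Put
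\[
Iw=\sum_\ell\chi(\cdot-\ell)P_\ell w .
\]
This operator interpolates, commutes with lattice translations and reproduces polynomials of degree at most $K$. On one cell, $Iw$ depends only on the values of $w$ in a fixed box. If all $j$-th coordinate differences in the box vanish, then $w$ is a polynomial of degree less than $j$ there, and $\nabla^jIw=0$ on the cell. By finite dimensionality, $\nabla^jIw$ is bounded by these differences. This gives \eqref{eq:interp}, since $\cR$ generates $\La$. Charts differ by lattice translations, so $I$ is well defined on $\cL$.
\end{proof}

Let $e\to0$, and let $\Phi$ be of class $C^j$ near $0$ with $1\le j\le K$. Applying the chain rule to $\Phi(Ie)$ gives
\begin{equation}\label{eq:chain}
|D^j\Phi(e)|\lesssim\sum_{k=1}^j\ \sup_{|e'|\le C[e]}|\nabla^k\Phi(e')|\sum_{\substack{l_1+\dots+l_k=j\\ l_1,\dots,l_k\ge1}}[D^{l_1}e]\cdots[D^{l_k}e],
\end{equation}
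where $[\,\cdot\,]$ is the maximum modulus over a ball of fixed radius. We have $|\cN(e)|\lesssim|e|^2$ and $|\nabla\cN(e)|\lesssim|e|$, and also $|\nabla^k(\cN-\cN_K)(e)|\lesssim|e|^{K-1-k}$ for $k\le K-1$. Therefore, for $s>0$,
\begin{equation}\label{eq:nonlin}
e\in\cO_s\quad\Longrightarrow\quad\cN(e)\in\cO_{2s},\qquad(\cN-\cN_K)(e)\in\cO_{(K-1)s} .
\end{equation}
In the same way $\cO_s\cdot\cO_t\subset\cO_{s+t}$.

\subsection{Local estimates}\label{sec:local}

On the perfect lattice, $B$ and $H$ are Fourier multipliers $\hat B$ and $\hat H$. Call a periodic function a symbol of order $a$ if it is smooth off the dual lattice and its $k$-th derivatives are $O(|\xi|^{a-k})$ near $0$. Let
\[
\Pi=\operatorname{diag}(\varpi\,\mathrm{Id}_N,\mathrm{Id}_M),\qquad\varpi(\xi)^2=\sum_\rho|\mathrm e^{\ii\xi\cdot\rho}-1|^2 .
\]
Then $\hat B\Pi^{-1}$ and $\Pi^{-1}\hat H\Pi^{-1}$ have order $0$. The latter is uniformly positive definite by \eqref{eq:stab}, so its inverse has order $0$ as well. Thus the two column blocks of $\hat B\hat H^{-1}$ have orders $-1$ and $0$, and $\hat B\hat H^{-1}\hat B^*$ has order $0$. Denote the corresponding kernels by $\Gamma=(\Gamma_u,\Gamma_q)$ and $\cK$.

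The dyadic piece $|\xi|\approx2^{-k}$ of a symbol of order $a>-d$ has a kernel bounded by $C_n2^{-k(d+a)}(1+2^{-k}|\ell|)^{-n}$ for every $n$. Summing over $k$, and noting that each difference raises the order by one, we obtain
\begin{equation}\label{eq:kernels}
|D^j\Gamma_u(\ell)|\lesssim(1+|\ell|)^{1-d-j},\qquad|D^j\Gamma_q(\ell)|+|D^j\cK(\ell)|\lesssim(1+|\ell|)^{-d-j} .
\end{equation}
Convolution with $\cK$ is bounded on $\ell^2$. Moreover $\sum_\ell D\cK(\ell)=0$, because the symbol of $D\cK$ vanishes at $0$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] Let $v$ be a displacement on $\cL$, $s\in\R$ and $k\ge1$. If $Bv\in\cO^0_s$ and $Hv\in\cY^k_s$, then $Bv\in\cO^k_s$.
\item[(ii)] On the perfect lattice, if $Bv$ and $g$ are bounded and $Hv=B^*g$, then $DBv=D\cK*g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on $\La$ and write $Q_r=\{\ell\in\La:|\ell-\ell_0|\le r\}$. For large $R$, take a cutoff $\eta$ that equals $1$ on $Q_{R/2}$, is supported in $Q_R$ and satisfies $|D^j\eta|\lesssim R^{-j}$. Put
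\[
\mu=\max_{Q_{2R}}|Bv|,\qquad w=\eta\,(u-u(\ell_0),q).
\]
Near the support of $\eta$ we have $|u-u(\ell_0)|\lesssim R\mu$. The product rule therefore gives $Hw=\eta Hv+f'$, where $f'$ is supported in $Q_{2R}\setminus Q_{R/4}$, $|f'_u|\lesssim\mu/R$ and $|f'_q|\lesssim\mu$. Since $w$ is finitely supported, $Bw=\Gamma*Hw$, and \eqref{eq:kernels} yields
\begin{equation}\label{eq:rep}
D^jBv(\ell_0)=D^j\Gamma*(\eta Hv)(\ell_0)+O(R^{-j}\mu).
\end{equation}

For (i), let $f=Hv$ and $1\le j\le k$. Move $j-1$ differences from $\Gamma_u$ to $\eta f_u$, and $j$ differences from $\Gamma_q$ to $\eta f_q$. The remaining kernels are $O((1+|\ell|)^{-d})$, so
\[
|D^jBv(\ell_0)|\lesssim R^{-j}\mu+\big(\|D^{j-1}(\eta f_u)\|_{\ell^\infty}+\|D^j(\eta f_q)\|_{\ell^\infty}\big)\log R .
\]
Applying this in a chart about $x$, with $R=|x|/8$, proves (i).

For (ii), $\eta B^*g-B^*(\eta g)$ is $O(1/R)$ and supported in the same annulus as $f'$. Hence \eqref{eq:rep} gives $DBv(\ell_0)=D\cK*(\eta g)(\ell_0)+O(1/R)$. Let $R\to\infty$, using $D\cK\in\ell^1$.
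\end{proof}

\subsection{The initial decay estimate}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
\emph{Step 1: Cutting the lattice.}
Rotate coordinates so that $\beta$ is a multiple of the first basis vector. Let $\Sigma$ be one of the two halves of the first axis, and use a branch of $\theta$ with values in a half-open interval and with its jump on $\Sigma$. This branch of $\zeta-\hat x$ moves points a bounded distance along lines parallel to the axis, and it is increasing on these lines where $|x|>|\beta|$. For large $R_0$, $\zeta$ therefore maps $\cL$ bijectively onto a cofinite subset of $\La$. Transport $v$ to $\La$ by this map and extend it by zero.

Write $B_\La$ and $H_\La$ for the operators of the perfect lattice. A \emph{tube} is the set of points within some bounded distance of $\Sigma$. Outside a tube, $\tau_\rho$ is translation by $\rho$. Inside it, away from the core, $\tau_\rho$ is translation by $\rho$ or $\rho\pm\beta$, and the branch of $u$ jumps by $b$. Hence $e=B_\La v$ is bounded, and it agrees with $Bv$ outside a tube.

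Let $\sigma=\nabla V(Bv)-\nabla V(0)$ at distant sites, and $\sigma=0$ at the others. Then $\sum\sigma\cdot B\varphi=0$ for finitely supported $\varphi$ vanishing on a large ball. The difference $B\varphi-B_\La\varphi$ vanishes outside a tube, and inside it is a sum of boundedly many nearby components of $B_\La\varphi$. Consequently there is a bounded $g_1$, supported in a tube, such that $B_\La^*(\sigma+g_1)$ is finitely supported.

Every finitely supported force equals $B_\La^*g_2$ for some bounded $g_2$ supported in a tube. Indeed, a point force on $u$ is the divergence of a constant flux along an infinite self-avoiding $\cR$-path following $\Sigma$, and a force $f_q$ on $q$ equals $B_\La^*(0,f_q,0)$.

Fix $\delta>0$, to be chosen below. Let $\tilde\cN$ be the composition of $\cN$ with the nearest-point projection onto a ball about $0$, so small that $\tilde\cN$ is $\delta$-Lipschitz. Since $Bv\to0$, we have $\sigma=\CC e+\tilde\cN(e)$ outside a tube. Altogether,
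\begin{equation}\label{eq:flat}
H_\La v=B_\La^*g,\qquad g=g_0-\tilde\cN(e),
\end{equation}
where $g_0$ is bounded and supported in a tube.

\emph{Step 2: Oscillations.}
Fix $\ell_0$. Let $\osc_re$ be the root mean square deviation of $e$ from its mean on $Q_r$. We claim that for all $r$ above a fixed radius $r_0$,
\begin{equation}\label{eq:osc}
\osc_re\le C_1\sum_{k\ge0}2^{-k}\osc_{2^kr}g,
\end{equation}
where $C_1$ depends only on the perfect lattice model.

Let $c$ be the mean of $g$ on $Q_{4r}$. Split $g-c=g'+g''$, with $g'$ supported in $Q_{4r}$ and $g''$ outside. By $\ell^2$-boundedness, $\osc_r(\cK*g')\lesssim\osc_{4r}g$. By Lemma~\ref{lem:local}(ii) and $\sum D\cK=0$, we have $D(e-\cK*g')=D\cK*g''$. Telescoping the means shows that the average of $|g-c|$ on $Q_{2^kr}$ is $\lesssim\sum_{l\le k}\osc_{2^lr}g$ for $k\ge2$. Hence \eqref{eq:kernels} gives
\[
\max_{Q_{2r}}|D\cK*g''|\lesssim\sum_{k\ge2}(2^kr)^{-1}\sum_{l\le k}\osc_{2^lr}g\lesssim r^{-1}\sum_{l\ge0}2^{-l}\osc_{2^lr}g .
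\]
Any two points of $Q_r$ are joined in $Q_{2r}$ by an $\cR$-path of length $O(r)$, so \eqref{eq:osc} follows.

\emph{Step 3: Pointwise decay.}
Let $R=|\ell_0|$ be large, and choose the half-axis $\Sigma$ that points away from $\ell_0$. A tube contains $O(r)$ sites of $Q_r$, and none if $r<R/2$. Thus
\[
\osc_rg_0\lesssim\psi(r):=R^{-1/2}\min\{r/R,R/r\}^{1/2},
\]
uniformly in $\ell_0$. Since $e$ is bounded, the number
\[
A_\eps=\sup_{r\ge r_0}\frac{\osc_re}{\psi(r)+\eps}
\]
is finite for each $\eps>0$. Using $\osc_r\tilde\cN(e)\le\delta\osc_re$ and $\psi(2^kr)\le2^{k/2}\psi(r)$ in \eqref{eq:osc}, we get $A_\eps\le4C_1\delta A_\eps+C$. Choose $\delta=1/(8C_1)$ and let $\eps\to0$. This gives $\osc_re\lesssim\psi(r)$.

The mean of $e$ on $Q_r$ tends to zero as $r\to\infty$, because $Bv\to0$ and a tube has density zero. Telescoping the means gives
\[
|e(\ell_0)|\lesssim\sum_{k\ge0}\psi(2^kr_0)\lesssim R^{-1/2}.
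\]
Hence $Bv\in\cO^0_{1/2}$.

\emph{Step 4: Higher differences.}
Return to $\cL$, where $Hv=-B^*\cN(Bv)$. Let $1\le j\le K-1$ and suppose that $Bv\in\cO^{j-1}_{1/2}$. As $Bv$ is bounded, it lies in $\cO^j_s$ for $s=-j$. Whenever $Bv\in\cO^j_s$ with $s\le0$, estimate \eqref{eq:chain} shows that $\cN(Bv)\in\cO^j_{s+1/2}$. Indeed, the only term involving $D^jBv$ carries a factor $[Bv]$, and all others are controlled by the induction hypothesis. Lemma~\ref{lem:local}(i) then gives $Bv\in\cO^j_{s+1/2}$. After finitely many repetitions, $Bv\in\cO^j_{1/2}$. Induction on $j$ completes the proof.
\end{proof}

\subsection{The linearised equation}

\begin{lemma}\label{lem:cont}
Let $0<s<t\le s+1$. Let $u$ be smooth and single-valued outside a ball, with $\nabla u\in\cC^0_s$ and $Lu\in\cC^0_{t+1}$. Then $\nabla(u-h_u)\in\cC^0_t$ for a multipole $h$ as in Theorem~\ref{thm:linear}.
\end{lemma}

\begin{proof}
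After multiplication by a cutoff, $u$ is smooth on $\R^d$. Put $f=Lu$. The integral $\nabla G*f$ converges and tends to zero at infinity. Its difference from $\nabla u$ is an entire solution of $Lw=0$ that tends to zero, so it vanishes.

Let $n$ be the least non-negative integer with $n\ge t+1-d$. The moments of $f$ of order $k<n$ converge absolutely, and their tails over $|y|>|x|/2$ are $O(|x|^{k+d-1-t+\eps})$. The region $|y|>|x|/2$ contributes $O(|x|^{-t+\eps})$ to $\nabla G*f(x)$. In the region $|y|\le|x|/2$, expand $\nabla G(x-y)$ in $y$ through order $n-1$. The error is bounded by
\[
C|x|^{1-d-n}\int_{|y|\le|x|/2}|y|^n(1+|y|)^{-t-1+\eps}\,dy\lesssim|x|^{-t+\eps}.
\]
So, modulo $\cC^0_t$, $\nabla u$ is a sum of gradients of multipoles of weights $d-1+k<t$. Those of weight less than $s$ vanish, since $\nabla u\in\cC^0_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
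The difference operators $B$ and $H$ act on functions of a continuous variable and commute with $I$. Let $\tilde r=Ir$. Then $H\tilde r=IHr$ at every distant point. Since $K\ge3$, Lemma~\ref{lem:interp} gives
\[
\nabla\tilde r_u,\ \tilde r_q\in\cC^2_s,\qquad H\tilde r\in\cC^0_{t+1}\times\cC^1_t .
\]
Taylor's formula in a chart, together with \eqref{eq:X}, gives first $B\tilde r-B_0\tilde r\in\cC^1_{s+1}$, and then
\[
H\tilde r-H^{\rm C}\tilde r\in\cC^0_{s+2}\times\cC^1_{s+1}.
\]
As $t\le s+1$, it follows that $H^{\rm C}\tilde r\in\cC^0_{t+1}\times\cC^1_t$. By \eqref{eq:elim},
\[
L\tilde r_u\in\cC^0_{t+1},\qquad\tilde r_q-\Xi\nabla\tilde r_u\in\cC^0_t .
\]
Lemma~\ref{lem:cont} provides a multipole $h$ with $\nabla(\tilde r_u-h_u)\in\cC^0_t$, and hence $\tilde r_q-h_q\in\cC^0_t$. Restricting to $\cL$ gives $B(r-h)\in\cO^0_t$.

Finally, $H^{\rm C}h=0$ and $h$ has weight at least $s$, so Taylor's formula gives $Hh\in\cY_{s+1}\subset\cY_t$. Lemma~\ref{lem:local}(i) now yields $B(r-h)\in\cO_t$.
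\end{proof}

\section{The continuum correctors and their logarithms}\label{sec:corr}

Let $E=x\cdot\nabla$. Integration along rays shows that $\cP^m_k$ is the kernel of $(E-k)^{m+1}$ in $C^\infty(\R^d\setminus\{0\})$. Let $\cD^m_k\subset\cP^m_k$ consist of the functions that extend to a distribution on $\R^d$ annihilated by $(E-k)^{m+1}$. Derivatives map $\cD^m_k$ into $\cD^m_{k-1}$.

We say that $f\in\cP_k$ has \emph{sign} $\pm$ if $f(-x)=\pm(-1)^kf(x)$. Derivatives preserve signs, and signs multiply under products. Every element of $\cD^m_k$ is a sum of two elements of $\cD^m_k$, one of each sign.

\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item[(i)] $\cP^m_k\subset\cD^{m+1}_k$. If $d$ is odd and $f\in\cP^m_k$ has sign $+$, then $f\in\cD^m_k$.
\item[(ii)] If $k<0$ and $f\in\cD^m_{k-2}$, then $Lu=f$ has a solution $u\in\cD^m_k$. If $f$ has a sign, $u$ can be chosen with the same sign.
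\item[(iii)] If $k<0$, $u\in\cP_k$ and $Lu=0$, then $u$ is the first component of a multipole of weight $1-k$. In particular $u\in\cD^0_k$, and $u$ has sign $(-1)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $f$ has a singularity of finite order, so it has a distributional extension $\tilde f$. Then $(E-k)^{m+1}\tilde f$ is a finite combination of the distributions $\partial^\alpha\delta_0$, and
\[
E\,\partial^\alpha\delta_0=-(d+|\alpha|)\,\partial^\alpha\delta_0 .
\]
By adding multiples of $\partial^\alpha\delta_0$ to $\tilde f$, we remove all terms with $|\alpha|\ne-d-k$. The remaining ones are annihilated by $E-k$, which proves the first claim. They have parity $(-1)^{d+k}$. If $d$ is odd and $f$ has parity $(-1)^k$, replacing $\tilde f$ by its part of parity $(-1)^k$ removes them as well.

(ii) Let $\tilde f$ be an extension annihilated by $(E-k+2)^{m+1}$. It is tempered. Its Fourier transform is smooth away from $0$, since $\tilde f$ is the sum of a compactly supported distribution and a smooth symbol. The transform is annihilated by $(E+d+k-2)^{m+1}$. Away from $0$ it therefore agrees with a function $\varphi\in\cP^m_{2-d-k}$, which is locally integrable. It has no additional part supported at $0$, because $E+d+k-2$ has the non-zero eigenvalue $k-2-|\alpha|$ on $\partial^\alpha\delta_0$.

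Put $\hat u=\hat L^{-1}\varphi\in\cP^m_{-d-k}$. As $k<0$, this function is locally integrable and is annihilated by $(E+d+k)^{m+1}$ as a distribution. Its inverse transform is smooth away from $0$, solves $Lu=\tilde f$ and is annihilated by $(E-k)^{m+1}$. Take the real part, and symmetrise if $f$ has a sign.

(iii) For an extension $\tilde u$, the distribution $L\tilde u$ is supported at $0$. Hence $\tilde u-G*L\tilde u$ is a tempered entire solution, and so a polynomial. Thus $u$ is a polynomial plus a finite combination of derivatives of $G$, and comparing degrees gives the claim. The last assertion holds because $G$ is even and $\nabla G$ is a homogeneous distribution.
\end{proof}

\begin{proposition}\label{prop:corr}
Let $v_0$ be as in Theorem~\ref{thm:main} and $i\ge1$. Suppose that $v_1,\dots,v_{i-1}$ have the prescribed weights and solve their corrector equations. Then \eqref{eq:hier} has a solution $v_i$ of weight $d-1+i$. It is unique up to a multipole, and its logarithmic order is at most $m_i$.
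\end{proposition}

\begin{proof}
By \eqref{eq:elim} and Lemma~\ref{lem:hom}, a solution exists and is unique up to a multipole. We bound its logarithmic order by induction on $i$.

\emph{The case $\kappa=1$.} Here $d=2$ and $m_i=i$. Each term of $\cS_i$ is a homogeneous coefficient times a product of components of $v_{i_1},\dots,v_{i_n}$ or their derivatives, and $u_0$ is always differentiated. If $n=1$, then $i_1<i$. If $n\ge2$, comparing weights gives $\sum_l(i_l+1)\le i+1$. In both cases $\sum_li_l\le i-1$. So $\cS_i$ has logarithmic order at most $i-1$, and Lemma~\ref{lem:hom} gives order at most $i$ for $v_i$.

\emph{The case $\kappa\ge2$.} Here $\beta=0$ and $b=0$, so all $B_k$ and $B_k^*$ have constant coefficients. Put $m(s)=\lfloor(s-\kappa)/(\nu\kappa)\rfloor$, so that $m_i=m(d-1+i)$. Call a displacement, strain, stress or force of weight $s$ \emph{admissible} if its components lie in $\cD^{m(s)}$ and, when $d$ is odd, their parts of sign $+$ lie in $\cD^{m(s-\kappa)}$. We omit the subscript indicating the degree.

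Multipoles of weight at least $\kappa$ are admissible, and so is $v_0$. Since $m$ is non-decreasing, $B_k$ and $B_k^*$ preserve admissibility. By \eqref{eq:elim} and Lemma~\ref{lem:hom}(ii),(iii), an admissible $\cS_i$ gives an admissible $v_i$. It remains to show that a product of $n\ge2$ admissible strains is admissible. Let the factors have weights $s_j$ and logarithmic orders $l_j$, and put $s=\sum s_j$ and $l=\sum l_j$.

If $d$ is even, then $s_j\ge\kappa(l_j+1)$. Hence $s\ge\kappa(l+2)$, that is, $l+1\le m(s)$. Lemma~\ref{lem:hom}(i) gives the claim.

If $d$ is odd, we may assume that each factor has a sign. Let $n_+$ of them have sign $+$. Then $s_j\ge\kappa(2l_j+1)$ for sign $-$, and $s_j\ge\kappa(2l_j+2)$ for sign $+$. Therefore
\[
s\ge\kappa(2l+n+n_+).
\]
If the product has sign $+$, it lies in $\cD^l$ by Lemma~\ref{lem:hom}(i), and $l\le m(s-\kappa)$ because $n\ge2$. If it has sign $-$, it lies in $\cD^{l+1}$. In that case $n+n_+$ is odd, hence at least $3$, and so $l+1\le m(s)$.
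\end{proof}

\section{Proofs -- Far Field Expansions for Crystalline Defects}\label{sec:proofs}

\subsection{The general expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct the $v_i$ while proving, by induction over the integers $1\le s\le(K-1)\kappa$, that
\begin{equation}\label{eq:ind}
B(v-\hat v_s)\in\cO_s,\qquad\text{where }\hat v_s=\sum_{d-1+i<s}v_i .
\end{equation}
The claims about logarithmic orders and uniqueness then follow from Proposition~\ref{prop:corr}.

\emph{The case $s=1$.}
Let $v_{\rm CLE}=(u_{\rm CLE},\Xi\nabla u_{\rm CLE})$. Then $Bv_{\rm CLE}\in\cO_1$, and $Hv_{\rm CLE}\in\cY_2$ because $H^{\rm C}v_{\rm CLE}=0$. The field $r=v-v_{\rm CLE}$ is single-valued. By Theorem~\ref{thm:initial} and \eqref{eq:nonlin},
\[
Br\in\cO_{1/2},\qquad Hr=-B^*\cN(Bv)-Hv_{\rm CLE}\in\cY_1 .
\]
There is no integer in $[\frac12,1)$, so Theorem~\ref{thm:linear} gives $Br\in\cO_1$. Hence $Bv\in\cO_1$.

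\emph{The induction step.}
Assume \eqref{eq:ind} for some $s<(K-1)\kappa$. Define $v'$ as follows. For $s=1$ take $v'=v_{\rm CLE}$, and for $1<s\le d-1$ take $v'=0$. For $s\ge d$ take a solution of weight $s$ given by Proposition~\ref{prop:corr}. Put $\tilde v=\hat v_s+v'$ and $r=v-\tilde v$. Then $r$ is single-valued and $Br\in\cO_s$. The equilibrium equation reads
\begin{equation}\label{eq:res}
\begin{aligned}
-Hr={}&B^*\big(\CC B\tilde v+\cN_K(B\tilde v)\big)\\
&+B^*\big(\cN_K(Bv)-\cN_K(B\tilde v)\big)+B^*(\cN-\cN_K)(Bv).
\end{aligned}
\end{equation}
We show that each of the three terms lies in $\cY_{s+1}$.

The first term is a polynomial expression in differences of the smooth function $\tilde v$. By Taylor's formula it agrees with its formal expansion, with all derivatives, to any order. The corrector equations say that all formal terms of weight at most $s$ vanish.

In the second term, every monomial contains a factor $Br\in\cO_s$ and at least one further factor in $\cO_1$.

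For the third term, note that $v_0=0$ if $\kappa=d$. So \eqref{eq:ind} implies $Bv\in\cO_{\min\{s,\kappa\}}$. Now apply \eqref{eq:nonlin}, using $(K-1)s\ge s+1$ and $(K-1)\kappa\ge s+1$.

Theorem~\ref{thm:linear} thus gives a multipole $h$ of weight $s$ with $B(r-h)\in\cO_{s+1}$. If $s<d-1$, then $v'=h=0$. Otherwise we put $v_{s-d+1}=v'+h$, which solves \eqref{eq:hier}. This proves \eqref{eq:ind} for $s+1$.

\emph{The leading term.}
The step $s=d-1$ produces $u_0=u_{\rm CLE}+G\sff'$ for some $\sff'\in\R^N$, with $B(v-v_0)\in\cO_d$. Before taking further steps we must check that $\sff'=\sff$. In \eqref{eq:force},
\[
\nabla V(Bv)-\nabla V(0)=\CC B_0v_0+o(R^{1-d}),\qquad B(\eta_Ra,0)=B_0(\eta_Ra,0)+O(R^{-2}).
\]
The set $\cL$ has asymptotic density one, by Step 1 of the proof of Theorem~\ref{thm:initial}. Letting $R\to\infty$ in the resulting Riemann sum gives
\[
\sff\cdot a=\int_{\R^d}\mathbb C\nabla u_0:(a\otimes\nabla\eta)\,dx=\sff'\cdot a .
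\]

\emph{Conclusion.}
For $s=d+p$, statement \eqref{eq:ind} says that $Br_{p+1}\in\cO_{d+p}$. If $d+p<(K-1)\kappa$, we can take one more step. Then $r_{p+1}=v_{p+1}+r_{p+2}$ with $Br_{p+2}\in\cO_{d+p+1}$. The term $v_{p+1}$ has weight $d+p$ and logarithmic order at most $m_{p+1}$, which gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:point} and~\ref{thm:disl}]
For a point defect, testing \eqref{eq:point} with $(\eta_Ra,0)$ gives $\sff=0$. Hence $\kappa=d$, and $K\ge3+\lfloor p/d\rfloor$ implies $d+p<(K-1)d$. For a dislocation, $\kappa=1$, and $K\ge p+4$ is the condition $2+p<K-1$. In both cases Theorem~\ref{thm:main} applies. Finally, for $d=2$ the field $D(G\sff)$ is square summable only if $\sff=0$, whereas $D(u-u_0)\in\ell^2$.
\end{proof}

\subsection{Optimality}\label{sec:optproof}

We now prove Theorem~\ref{thm:sharp}. Its last assertion follows from the first and from $r_{p+1}=v_{p+1}+r_{p+2}$, since a non-zero homogeneous function of negative degree has non-zero gradient on an open cone.

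Let $M=0$, $\La=\Z^d$ and $\cR=\{\pm\mathsf e_1,\dots,\pm\mathsf e_d\}$. Consider a density $W(\sF)=\frac12\sum_{a,j}\lambda_{aj}\sF_{aj}^2+W'(\sF)$, where $\lambda_{aj}>0$ and $W'$ is a homogeneous polynomial of degree $3$ or $4$. It is the Cauchy--Born density of the stable, point-symmetric site energy
\[
V(e)=\frac14\sum_{a,j,\pm}\lambda_{aj}\,(e_{\pm\mathsf e_j})_a^2+W'\Big(\frac12\sum_\rho e_\rho\otimes\rho\Big).
\]
The Taylor expansion of its operator $H$ in a chart contains only derivatives of even order. We write $z=x_1+\ii x_2$ and $\lambda=\log|x|$.

We use the following consequence of Lemma~\ref{lem:hom}. Let $n\ge1$, $k<0$ and $u\in\cP_k$, and suppose that
\begin{equation}\label{eq:top}
Lu=\varphi\,\lambda^{n-1}+f',\qquad\varphi\in\cP^0_{k-2},\quad f'\in\cD^{n-1}_{k-2}.
\end{equation}
Then the coefficient $h$ of $\lambda^n$ in $u$ solves $Lh=0$, and it depends linearly on $\varphi$ and not on $f'$. Terms of logarithmic order at most $n-2$ may be included in $f'$.

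\paragraph{Dislocations.}
Let $N=1$ and $W=\frac12|\nabla u|^2(1+\gamma\,\partial_1u)$. Take $\gamma=1$ if $\beta=0$, and $\gamma=0$ otherwise.

We first construct an equilibrium. Let $\mathcal X$ be the Hilbert space of functions $w$ on $\cL$ that vanish on a fixed large ball and have $Dw\in\ell^2$. Summation along a path gives $|w(x)|\lesssim|x|^{1/2}\|Dw\|_{\ell^2}$. Since $\theta$ is harmonic, $H\theta=O(|x|^{-3})$, so $H\theta$ is a bounded functional on $\mathcal X$. Also $D\theta\in\ell^4$. The Lax--Milgram lemma and the contraction principle now give, for small $b\ne0$, a $w\in\mathcal X$ such that $u=b\theta/2\pi+w$ is a far-field equilibrium. If $\gamma=0$, every $b$ is allowed, so uncoupled copies give edge and mixed dislocations with any Burgers vector.

The coefficient of $\lambda^n$ in $u_n$ is harmonic. We can therefore write
\[
\partial_zu_n=a_nz^{-n-1}\lambda^n+\text{terms of lower logarithmic order},
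\]
where $a_0\ne0$ because $b\ne0$. Identify $\beta$ with a complex number and put $Y=\beta\partial_z+\bar\beta\partial_{\bar z}$. By \eqref{eq:X} and the count in Proposition~\ref{prop:corr}, the terms of \eqref{eq:hier} that can contain $\lambda^{n-1}$ when $i=n$ are those of
\[
2u_{z\bar z}+\frac1{2\pi\ii}\Big(\frac{Yu_{\bar z}}z-\frac{Yu_z}{\bar z}\Big)
+\gamma\,\partial_z(2u_zu_{\bar z}+u_{\bar z}^2)+\gamma\,\partial_{\bar z}(2u_zu_{\bar z}+u_z^2)=0 .
\]
Comparing the coefficients of $z^{-n-1}\bar z^{-1}\lambda^{n-1}$ gives
\[
na_n+\frac{n\beta}{2\pi\ii}\,a_{n-1}-2\gamma n\,\bar a_0a_{n-1}=0 .
\]
Hence $a_n=\big(2\gamma\bar a_0+\ii\beta/2\pi\big)^na_0\ne0$ for all $n$. This proves case (a).

\paragraph{Point defects: reduction to a recursion.}
Take $W'$ of degree $\nu+2$. Let $h_n$ be the coefficient of $\lambda^n$ in $u_{\nu dn+1}$, which has weight $s=d(\nu n+1)$. In particular $h_0=u_1$ is the dipole.

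Let $n\ge1$. Then $m(s')\le n-1$ for all $s'<s$. By the proof of Proposition~\ref{prop:corr}, the higher-order linear terms of $\cS_{\nu dn+1}$ lie in $\cD^{n-1}$, and so do the terms $B_k^*(\cdots)$ with $k\ge1$. What remains is $B_0^*$ applied to products of $\nu+1$ strains. A factor that contains $\lambda^l$ has weight at least $d(\nu l+1)$, and at this weight its coefficient of $\lambda^l$ is $B_0h_l$. So the products contain no power above $\lambda^{n-1}$, and this power arises only from $h_{n_1},\dots,h_{n_{\nu+1}}$ with $\sum n_j=n-1$.

By \eqref{eq:top}, we may thus compute $h_n$ from the Cauchy--Born equation $\divo\nabla W(\nabla u)=0$, keeping only these leading terms. In particular, $h_n$ is a homogeneous polynomial function of $h_0$, of degree $\nu n+1$. We next show that this polynomial is not zero.

\paragraph{The recursion for $d=2$.}
Let $u=(\phi,\psi)$ and
\[
W=\tfrac12\big((\partial_1\phi)^2+4(\partial_2\phi)^2\big)+\tfrac12|\nabla\psi|^2(1+\partial_1\phi).
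\]
Write $h_n=(\phi_n,\psi_n)$, and take the dipole $\phi_0=\partial_1\log|z+\bar z/3|$. For $n\ge1$, $\phi_n$ is at least quadratic in $\psi_0$. The part of $\psi_n$ that is linear in $\psi_0$ is therefore governed by
\[
2\psi_{z\bar z}+\partial_z(a\psi_{\bar z})+\partial_{\bar z}(a\psi_z)=0,\qquad a=\partial_1\phi_0=-\tfrac{16}9\operatorname{Re}\,(z+\bar z/3)^{-2}.
\]
By the binomial series, the coefficient of $z^{-2n-1}\bar z^{2n-1}$ in $a$ is $A_n=16n\,3^{-2n-1}$. For the linear part write $\partial_z\psi_n=c_nz^{-2n-2}$. Comparing the coefficients of $z^{-2n-2}\bar z^{-1}\lambda^{n-1}$ gives
\[
nc_n=(2n+1)A_n\bar c_{n-1}.
\]
Hence $c_n\ne0$ for all $n$ if $c_0\ne0$.

\paragraph{The recursion for $d=3$.}
It suffices to treat $N=1$ and then add two uncoupled harmonic components. Let
\[
W=\tfrac12|\nabla u|^2+\tfrac14(u_z^4+u_{\bar z}^4),
\]
whose Cauchy--Born equation is $\Delta u+\partial_z(u_z^3)+\partial_{\bar z}(u_{\bar z}^3)=0$. The harmonic functions $Y_k=z^k|x|^{-2k-1}$ satisfy
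\begin{gather*}
\partial_{\bar z}Y_k=-(k+\tfrac12)Y_{k+1},\qquad Y_kY_lY_m=|x|^{-2}Y_{k+l+m},\\
\partial_{\bar z}(|x|^{-2}Y_k)=-(k+\tfrac32)|x|^{-2}Y_{k+1},\qquad
\Delta\big(Y_kP(\lambda)\big)=|x|^{-2}Y_k\big(P''-(2k+1)P'\big).
\end{gather*}
The harmonic function $h_n$ has degree $-6n-2$. Its highest frequency under rotations about the third axis is $6n+1$, and the corresponding component is $c_nY_{6n+1}$ for some $c_n\in\mathbb C$.

The operator $\partial_{\bar z}$ raises frequencies by one, and $\partial_z$ lowers them by one. The only contribution to frequency $6n+1$ in the source is therefore that of $\partial_{\bar z}(u_{\bar z}^3)$, with the highest frequency in each factor. Comparing the coefficients of $|x|^{-2}Y_{6n+1}\lambda^{n-1}$ gives
\[
c_n=\frac1{2n}\sum_{n_1+n_2+n_3=n-1}\ \prod_{j=1}^3\big(6n_j+\tfrac32\big)c_{n_j}.
\]
Hence $c_n$ is a positive multiple of $c_0^{2n+1}$.

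\paragraph{Point defects: realisation on the lattice.}
Fix $n\ge0$ and a dipole $h^*$ at which the polynomial $h_n$ does not vanish. The lattice Green's function $\mathcal G$ satisfies $|D^2(\mathcal G-G)|\lesssim|x|^{-d-2}$ by \cite[Theorem 2.5]{BHO}. A suitable combination of first differences of $\mathcal G$ therefore solves $Hu=B^*g$ with finitely supported $g$ and has dipole $h^*$.

For small $\eps>0$, the Lax--Milgram lemma and the contraction principle give a solution $u^\eps$ of \eqref{eq:point} with stress $\eps g$ and $\|Du^\eps\|_{\ell^2}\lesssim\eps$. It satisfies
\[
Du^\eps=\cK*\big(\eps g-\cN(Du^\eps)\big).
\]
Theorem~\ref{thm:point} gives $\cN(Du^\eps)=O(|x|^{-2d})$. By \eqref{eq:kernels},
\[
\limsup_{|x|\to\infty}|x|^d\,|\cK*\cN(Du^\eps)|\lesssim\|\cN(Du^\eps)\|_{\ell^1}\lesssim\eps^2 .
\]
So the dipole of $u^\eps$ is $\eps h^*+O(\eps^2)$. By homogeneity, $h_n\ne0$ for small $\eps$. This proves cases (b) and (c) for $i=\nu dn+1$.

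Finally, let $i=\nu dn+1+k$ with $0<k<\nu d$, so that $m_i=n$. For $t\in\La$, the translate $u^\eps(\cdot+t)$ again solves an equation of the form \eqref{eq:point}. Re-expand it about the origin. The coefficient of $\lambda^n$ in its $i$-th term is a polynomial in $t$ with leading part $(t\cdot\nabla)^kh_n/k!$. This part is not identically zero, because $h_n$ is non-zero and has negative degree. So the polynomial is non-zero at some $t\in\La$, which completes the proof of Theorem~\ref{thm:sharp}.\qed

\end{document}
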